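\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hel}{\mathrm{H}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{The central limit theorem in total variation\\ for self-normalized sums in high dimension}
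\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-normalized sum $(\sum X_jX_j^\top)^{-1/2}\sum X_j$ of $n$ independent copies of a random vector in $\R^d$. For every isotropic log-concave distribution, its total variation distance to the standard normal law is shown to be at most $C\sqrt{d/n}$ with an absolute constant $C$. Both the rate and the range $d=o(n)$ are optimal. The result follows from a bound in Hellinger distance under a fourth moment condition and a condition on a Stein kernel. This bound requires no symmetry and also covers heavy-tailed vectors with independent coordinates. A general covariance matrix costs a factor logarithmic in its condition number. The proof rests on a Stein identity derived from rotations of the sample, and it does not linearize the statistic.
\end{abstract}

\noindent\emph{MSC:} Primary 60F05; secondary 62E17, 62H10.\\
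\emph{Keywords:} self-normalized sums, central limit theorem, total variation distance, high dimension, Stein kernel, log-concave distribution, Hotelling's statistic.

\tableofcontents

\section{Introduction and main results}

Consider i.i.d.\ random vectors $X_1,\dots,X_n$ in $\R^d$ with mean zero and invertible covariance matrix $\Sigma$, and put
\[
S_n=\sum_{j=1}^nX_j,\qquad V_n=\Big(\sum_{j=1}^nX_jX_j^\top\Big)^{1/2},\qquad
T_n=\begin{cases}V_n^{-1}S_n&\text{if $V_n$ is invertible,}\\0&\text{otherwise.}\end{cases}
\]
The self-normalized sum $T_n$ is the vector behind Student's and Hotelling's statistics. We ask how close its law $\cL(T_n)$ is to the standard normal law $\gamma_d$, and how large $d$ may be.

For $d=1$, asymptotic normality was characterized in \cite{GGM}, the Berry--Esseen bound is in \cite{BG}, and Edgeworth expansions under minimal moments are in \cite{Hall}. Beckedorf and Rohde \cite{BR} turned to stronger distances and obtained expansions for the density, the entropy and in total variation. They assume that $X_1$ is symmetric, so that conditioning on $|X_1|,\dots,|X_n|$ produces a sum of independent terms. Their total variation theorem is our starting point.

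In growing dimension, the scalar $|T_n|^2$ is well understood for data with i.i.d.\ coordinates \cite{PZ,LPZ}. Sums normalized coordinate by coordinate have been treated on rectangles \cite{CTUK,SZ}. For the whole vector $T_n$, the best bound we know of is due to Cai and Fang \cite{CF}. It is of order $\E|\Sigma^{-1/2}X_1|^3/\sqrt n$ in Wasserstein distances and assumes third moments only. As this quantity is at least $d^{3/2}/\sqrt n$, it needs $d=o(n^{1/3})$.

Much larger dimensions are admissible in two simpler situations. For the \emph{linear} statistic $(n\Sigma)^{-1/2}S_n$, Stein kernels give the Wasserstein rate $\sqrt{d/n}$ \cite{LNP,CFP}. For \emph{Gaussian} data, $T_n$ is distributed as $d$ coordinates of a uniform point on the sphere of radius $\sqrt n$ in $\R^n$, and is therefore close to $\gamma_d$ in total variation if $d=o(n)$ \cite{DF}. General bounds for nonlinear statistics such as \cite{ShZ} compare the statistic with its linear part. This cannot be expected to reach that range: already for standard normal data, $|T_n-S_n/\sqrt n|$ is of order $d/\sqrt n$.

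We show that $T_n$ is nevertheless close to $\gamma_d$ in total variation throughout the range $d=o(n)$. Let $|\cdot|$ be the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix, with inner product $\ip\cdot\cdot$. A \emph{Stein kernel} of $Y=\Sigma^{-1/2}X_1$ is a map $\tau:\R^d\to\R^{d\times d}$ such that
\begin{equation}\label{eq.kernel}
\E\ip{Y}{f(Y)}=\E\ip{\tau(Y)}{\nabla f(Y)}\qquad\text{for all }f\in C_c^\infty(\R^d;\R^d),
\end{equation}
where $(\nabla f)_{kl}=\partial_lf_k$. For normal $Y$ one can take $\tau=I$. Our two conditions involve a constant $\kappa\ge1$.
\begin{itemize}
\item[(C1)] $\E|Y|^4<\infty$, and $\Var\ip{AY}{Y}\le\kappa|A|^2$ for all $A\in\R^{d\times d}$.
\item[(C2)] $Y$ has a Stein kernel with $\E|\tau(Y)-I|^2\le\kappa d$ and $\E\ip{\tau(Y)-I}{A}^2\le\kappa|A|^2$ for all $A\in\R^{d\times d}$.
\end{itemize}
We write $\Hel(\mu,\nu)^2=\int(\sqrt{\mathrm d\mu}-\sqrt{\mathrm d\nu})^2$ and $\|\mu-\nu\|_\TV=\int|\mathrm d\mu-\mathrm d\nu|$, so that $\Hel^2\le\|\cdot\|_\TV\le2\Hel$. Finally, let
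\[
L_\Sigma=1+\log\big(\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)\big).
\]

\begin{theorem}\label{t.main}
Assume (C1) and (C2). Then there is a constant $C(\kappa)$, depending only on $\kappa$, such that for all $n$ and $d$,
\[
\tfrac12\|\cL(T_n)-\gamma_d\|_\TV\le\Hel\big(\cL(T_n),\gamma_d\big)\le C(\kappa)\,L_\Sigma\sqrt{\frac dn}.
\]
\end{theorem}

The conditions allow skewness and polynomial tails. For instance, they hold with $\kappa$ independent of $d$ if $X_1$ is a linear image of independent Student variables with a fixed number $\nu>4$ of degrees of freedom (Remark~\ref{r.product}). By results of Letwin \cite{Let} and of Klartag and Kolesnikov \cite{KK}, they also hold with $\kappa=8$ for all log-concave laws. This gives a bound with no parameter of the distribution other than $L_\Sigma$.

\begin{theorem}\label{t.lc}
Assume that $X_1$ has a log-concave density. Then, with an absolute constant $C$,
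\[
\|\cL(T_n)-\gamma_d\|_\TV\le C\,L_\Sigma\sqrt{d/n}.
\]
\end{theorem}

Neither the rate nor the range of dimensions can be improved.

\begin{theorem}\label{t.lower}
(i) There is an absolute constant $c>0$ such that for all $1\le d\le n$, some log-concave law with mean zero and $\Sigma=I$ satisfies $\|\cL(T_n)-\gamma_d\|_\TV\ge c\sqrt{d/n}$.

(ii) Let $d=d_n\le n$, and let the law of $X_1$, which may depend on $n$, be symmetric and absolutely continuous. If $\|\cL(T_n)-\gamma_d\|_\TV\to0$, then $d/n\to0$.
\end{theorem}

Thus, for symmetric log-concave data with bounded condition number, the central limit theorem in total variation holds \emph{if and only if} $d=o(n)$.

For affine invariant statistics the factor $L_\Sigma$ disappears. Let $\bar X$ and $\hat\Sigma$ be the sample mean and the unbiased sample covariance matrix. Hotelling's statistic is $\mathcal T^2=n\ip{\hat\Sigma^{-1}\bar X}{\bar X}$, defined arbitrarily if $\hat\Sigma$ is singular.

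\begin{corollary}\label{c.hot}
Assume (C1), (C2) and $d<n$. Then, whatever $\Sigma$ is,
\[
\Big\|\cL\Big(\frac{n-d}{d(n-1)}\mathcal T^2\Big)-F_{d,n-d}\Big\|_\TV\le C(\kappa)\sqrt{d/n}.
\]
\end{corollary}

The idea of the proof is as follows. The sign changes used in \cite{BR} are orthogonal transformations of the sample, and every such transformation leaves $V_n$ unchanged. We replace them by infinitesimal rotations, chosen to move $T_n$ in a prescribed direction. Small rotations are a familiar tool in Stein's method for rotation invariant laws \cite{CM}. Our sample has no such invariance, and the Stein kernel measures the defect. The main work is to show that this defect, which contains the derivative of the matrix square root, is of order $\sqrt{d/n}$. The result is of first order: we do not obtain the correction terms or the entropy expansion that \cite{BR} provides for symmetric laws on the line.

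Section~\ref{s.pre} fixes notation, and Section~\ref{s.main} proves Theorem~\ref{t.main}. Theorem~\ref{t.lc} and Corollary~\ref{c.hot} are derived in Section~\ref{s.lc}, and Theorem~\ref{t.lower} in Section~\ref{s.lower}. The appendix contains the proofs of the auxiliary results.

\section{Notation and preliminaries}\label{s.pre}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\kappa$. Likewise, $c$ is a positive constant depending only on $\kappa$, which may change from line to line. The operator norm is $\|\cdot\|$, and $\preceq$ is the order of symmetric matrices. Sums without a range are over $j=1,\dots,n$. Since $\Hel\le\sqrt2$, we assume in the proof of Theorem~\ref{t.main} that $d\le\delta n$ for a small $\delta=\delta(\kappa)$. In particular, $n\ge1/\delta$ is large.

Put
\[
Y_j=\Sigma^{-1/2}X_j,\qquad \vt_j=\tau(Y_j)-I,\qquad Z=n^{-1/2}\sum Y_j,\qquad W=n^{-1}\sum Y_jY_j^\top,
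\]
and abbreviate $T=T_n$, $\vt=\vt_1$, $\gamma=\gamma_d$. Integration and differentiation with respect to $Y_j$ alone are denoted by $\E_j$ and $\nabla_j$. Condition (C1) gives
\begin{equation}\label{eq.mom}
\E\ip Yv^4\lesssim|v|^4,\qquad\Var|Y|^2\lesssim d,\qquad\E|Y|^2\1_{\{|Y|^2>2n\}}\lesssim d/n,
\end{equation}
where the last bound uses $|Y|^2\le2(|Y|^2-d)^2/n$ on $\{|Y|^2>2n\}$. By a cutoff argument, \eqref{eq.kernel} extends to polynomials $f$ of degree at most two. Linear $f$ yield $\E\vt=0$.

For $J\subset\{1,\dots,n\}$ with at most three elements, let $Z_J$ and $W_J$ be the sums $Z$ and $W$ with the terms indexed by $J$ \emph{omitted} and the normalization unchanged. Let $\cE_J=\{W_J\succeq I/2\}$. We write $W_j$ for $W_{\{j\}}$ and $W_{jk}$ for $W_{\{j,k\}}$, and drop the index if $J$ is empty. The same convention applies to all quantities indexed by $J$.

\begin{lemma}\label{l.spec}
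If $\delta$ is small enough, then $\P(\cE_J^c)\lesssim e^{-cn}$ and $\P(\|W_J-I\|>1/10)\lesssim d/n$.
\end{lemma}

The lemma is deduced from \cite{Oli,Tik} in Appendix~\ref{a.lem}.

For a parameter $s\ge0$, usually suppressed, define
\[
R_J=(W_J+s^2\Sigma^{-1})^{-1}\text{ on }\cE_J,\qquad R_J=0\text{ on }\cE_J^c,\qquad y_J=R_JZ_J.
\]
All estimates below are uniform in $s$ and $\Sigma$. From $Z_JZ_J^\top\preceq nW_J$ and $R_JW_JR_J\preceq R_J$ we get
\begin{equation}\label{eq.crude}
\|R_J\|\le2,\quad\ip{Z_J}{y_J}\le n,\quad|y_J|^2\le2n,\quad\|W_JR_J\|^2\le2\tr W_J,\quad|Z_J|^2\le n\tr W_J.
\end{equation}
Moreover, by Lemma~\ref{l.spec} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.bad}
\E\big[(1+\tr W)\1_{\cE_J^c}\big]\lesssim e^{-cn}.
\end{equation}

Let $k\notin J$, and let a prime indicate the index set $J\cup\{k\}$. On $\cE'$, the Sherman--Morrison formula gives
\begin{equation}\label{eq.SM}
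R_J=R'-\frac\omega nR'Y_kY_k^\top R',\qquad R_JY_k=\omega R'Y_k,\qquad y_J=y'+\frac{\beta}{\sqrt n}R'Y_k,
\end{equation}
where
\[
q=\ip{R'Y_k}{Y_k},\qquad\omega=(1+q/n)^{-1},\qquad\beta=\omega\big(1-n^{-1/2}\ip{Y_k}{y'}\big).
\]
Since $\ip{Y_k}{y'}^2\le nq$, \eqref{eq.mom} and \eqref{eq.crude} imply
\begin{equation}\label{eq.beta}
\beta^2\lesssim n,\qquad\E_k\beta^4\lesssim1.
\end{equation}
For $J=\emptyset$ we write $q_k$ and $\omega_k$ in place of $q$ and $\omega$.

\section{Rate of convergence in Hellinger distance for self-normalized sums}\label{s.main}

This section proves Theorem~\ref{t.main}. Errors are measured by
\[
\psi(t)=\frac{t^2}{1+t},\qquad t\ge0.
\]
This function is increasing and convex, satisfies $\psi(t)\le\min(t,t^2)$, and $\psi(\lambda t)\le\lambda^2\psi(t)$ for $\lambda\ge1$. It lets us combine terms of size $\sqrt{d/n}$ in $L^2$ with terms of size $d/n$ in $L^1$.

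\paragraph{Structure of the proof}
Rotations of the sample give an exact Stein identity for $T$ with seven remainder terms (Proposition~\ref{p.id}). We bound these by deleting observations (Lemmas~\ref{l.y} and \ref{l.sums}, Proposition~\ref{p.rem}). Proposition~\ref{p.hel} then converts the identity into a Hellinger bound with no loss in the dimension.

\subsection{A Stein identity from rotations of the sample}

For positive definite $W$, let $V=(\Sigma^{1/2}W\Sigma^{1/2})^{1/2}$ and $G=G(W)=V^{-1}\Sigma^{1/2}$. Then
\[
T=GZ,\qquad GWG^\top=I,\qquad|T|^2\le n.
\]
We work on $\cG=\{\|W-I\|\le1/2\}$, where $\|G\|\le\sqrt2$. From $V^{-1}=\frac2\pi\int_0^\infty(V^2+s^2I)^{-1}\dd s$ we obtain
\[
G=\int_0^\infty M\dd s,\qquad M=\tfrac2\pi\Sigma^{-1/2}R=\tfrac2\pi V(V^2+s^2I)^{-1}G.
\]
Hence the derivative of $G$ in the direction of a symmetric matrix $A$ is
\begin{equation}\label{eq.DG}
\mathrm DG[A]=-\int_0^\infty MAR\dd s.
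\end{equation}
Let $\sigma_-^2$ and $\sigma_+^2$ be the extreme eigenvalues of $\Sigma$. On $\cG$, the spectrum of $V$ lies in $[\sigma_-/2,2\sigma_+]$, so
\begin{equation}\label{eq.w}
\|M\|\lesssim w(s):=\min\Big\{\frac1{\sigma_-},\frac1s,\frac{\sigma_+}{s^2}\Big\},\qquad 2\le\int_0^\infty w(s)\dd s\le2L_\Sigma.
\end{equation}

By mollifying a Lipschitz function of $\|W-I\|$, we choose a smooth $[0,1]$-valued function $\chi_0$ on the symmetric matrices with the following properties. It equals $1$ if $\|W-I\|\le1/10$, it vanishes if $\|W-I\|\ge1/3$, and its gradient has bounded Hilbert--Schmidt norm. For $\chi=\chi_0(W)^2$ we then have
\begin{equation}\label{eq.chi}
1-\E\chi\lesssim d/n,\qquad\nabla_j\chi=n^{-1}\sqrt\chi\,\Psi Y_j,
\end{equation}
where $\Psi=4\nabla\chi_0(W)$ is symmetric and $|\Psi|\lesssim1$. All terms with a factor $\chi$ or $\sqrt\chi$ are understood to be zero outside $\cG$.

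The rotations are generated by the matrices
\[
B_j=\sqrt n\,W-ZY_j^\top=\sqrt n\,W_j-Z_jY_j^\top.
\]
With $\Theta_j=B_j^\top\vt_j$ and $z_j=\vt_j^\top Z_j$, define
\begin{gather*}
K_0=\frac1{\sqrt n}\sum\Theta_j,\qquad K_1=\frac1n\sum\ip{Y_j}{y}\Theta_j,\qquad K_2=\frac1n\sum\Theta_jyY_j^\top,\\
D_0=\sum z_j,\quad D_1=\frac1n\sum\ip{\Theta_j}{R}Y_j,\quad D_2=\frac1n\sum\Theta_j^\top RY_j,\quad D_3=\frac1n\sum\Theta_j\Psi Y_j.
\end{gather*}
Only $K_1,K_2,D_1,D_2$ depend on $s$.

\begin{proposition}\label{p.id}
For every smooth $g:\R^d\to\R^d$,
\begin{equation}\label{eq.id}
n\,\E\big[\chi\big(\dv g(T)-\ip T{g(T)}\big)\big]=\E\ip{\chi TT^\top-K}{\nabla g(T)}-\E\ip{\chi T+D}{g(T)},
\end{equation}
where
\begin{align*}
K&=\chi G\Big(K_0G^\top-\int_0^\infty(K_1+K_2)M^\top\dd s\Big),\\
D&=-\chi GD_0-\chi\int_0^\infty M(D_1+D_2)\dd s+\sqrt\chi\,GD_3.
\end{align*}
\end{proposition}

\begin{proof}
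For $v\in\R^d$, regard $(B_jv)_{j\le n}$ as a vector field on $(\R^d)^n$. We have
\begin{equation}\label{eq.rot}
\sum B_jvY_j^\top=n\big(WvZ^\top-Zv^\top W\big),\qquad n^{-1/2}\sum B_jv=(nW-ZZ^\top)v.
\end{equation}
The first matrix is antisymmetric. Therefore $\sum\ip{Y_j}{B_jv}=0$, and the derivatives of $W$, $G$ and $\chi$ along the field vanish. The second expression is the derivative of $Z$ along the field.

Put $b=\chi G^\top g(T)$. As a function of $Y_j$, the vector $B_jb$ is smooth with compact support, and $\nabla_j(B_jb)=-Z_jb^\top+B_j\nabla_jb$. We apply \eqref{eq.kernel} to each $Y_j$ and sum. Since $\sum\ip{Y_j}{B_jb}=0$,
\begin{equation}\label{eq.zero}
0=\E\sum\ip{I+\vt_j}{-Z_jb^\top+B_j\nabla_jb}.
\end{equation}
By \eqref{eq.rot}, $\sum(\nabla_jb)B_j=\chi G^\top\nabla g(T)\,G(nW-ZZ^\top)$. Together with $\sum Z_j=(n-1)Z$, this shows that the terms with $I$ in \eqref{eq.zero} add up to
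\[
\chi\big(\ip{nI-TT^\top}{\nabla g(T)}-(n-1)\ip T{g(T)}\big).
\]

The terms with $\vt_j$ add up to $-\ip{D_0}b+\sum\ip{\Theta_j}{\nabla_jb}$. By \eqref{eq.DG}, for constant $v$,
\begin{align*}
\nabla_jT&=\frac G{\sqrt n}-\frac1n\int_0^\infty M\big(\ip{Y_j}yI+Y_jy^\top\big)\dd s,\\
\nabla_j(G^\top v)&=-\frac1n\int_0^\infty\big(\ip{MY_j}vR+RY_jv^\top M\big)\dd s.
\end{align*}
Now apply the product rule to $b$. Differentiating $g(T)$ contributes
\[
\chi\sum\ip{G\Theta_j(\nabla_jT)^\top}{\nabla g(T)}=\ip K{\nabla g(T)}.
\]
Differentiating $G^\top$ gives the integral in $D$, and differentiating $\chi$ gives the last term of $D$, each paired with $g(T)$. Rearranging \eqref{eq.zero} proves \eqref{eq.id}.
\end{proof}

\subsection{The remainder terms}

The vectors $Z$ and $y$ have length up to order $\sqrt d$, and estimating them by their length would restrict us to $d=o(\sqrt n)$. The next lemma shows that they are of order one in each fixed direction, and that their bilinear forms concentrate.

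\begin{lemma}\label{l.y}
Let $v\in\R^d$ and $A\in\R^{d\times d}$ be deterministic.
\begin{itemize}
\item[(a)] If $J$ has at most two elements and $k\notin J$, then $\E\ip{y_J-y_{J\cup\{k\}}}v^2\lesssim|v|^2/n$ and $\E\ip{y_J}v^2\lesssim|v|^2$.
\item[(b)] $\E\ip{Z_j}{Ay_j}^2\lesssim|A|^2+\ip A\Gamma^2$, where $\Gamma=\E Z_jy_j^\top$ satisfies $\|\Gamma\|\lesssim1$.
\item[(c)] $\Var q_j\lesssim d$.
\end{itemize}
\end{lemma}

Let $\hat Y_j=Y_j\1_{\{|Y_j|^2\le2n\}}$ and $\ell_j=1+n^{-1/2}|\ip{\hat Y_j}{y_j}|$. Define
\begin{gather*}
a_j=\ell_j\big(|\vt_j|+|z_j|\big)+|\vt_jy_j|+|\ip{z_j}{y_j}|+|\ip{\vt_j}{W_jR_j}|,\\
\eta_j=n^{-1/2}\ip{\hat Y_j}{y_j}\vt_j,\qquad\zeta_j=n^{-1/2}\vt_j^\top W_jR_j\hat Y_j.
\end{gather*}

\begin{lemma}\label{l.sums}
The random variables
\[
a=\Big(\sum a_j^2\Big)^{1/2},\qquad\Xi=\Big|\sum\vt_j\Big|+\Big|\sum z_j\Big|+\Big|\sum\eta_j\Big|+\Big|\sum\zeta_j\Big|
\]
satisfy $\E a^2+\E\Xi^2\lesssim nd$.
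\end{lemma}

Both lemmas are proved in Appendix~\ref{a.lem}.

\begin{proposition}\label{p.rem}
Let $N_s=\1_\cG\big(\sum_{i=0}^2|K_i|+\sum_{i=0}^3|D_i|\big)$. Then $\E\psi(N_s/n)\lesssim d/n$ for all $s\ge0$.
\end{proposition}

\begin{proof}
Let $\cE_*=\bigcap_j\cE_j$. On $\cG$, the vectors $Y_j$, $Z$ and $y$ have length $\lesssim\sqrt n$, so $N_s\lesssim n\sum|\vt_j|$. By Lemma~\ref{l.spec} and the Cauchy--Schwarz inequality, $\E N_s\1_{\cE_*^c}\lesssim e^{-cn}$.

From now on we work on $\cG\cap\cE_*$. There $\hat Y_j=Y_j$ and $\|W_j\|\le\|W\|\le2$. For arbitrary scalars or vectors $v_j$,
\begin{equation}\label{eq.bessel}
\Big|\sum v_jY_j^\top\Big|^2\le2n\sum|v_j|^2.
\end{equation}
By \eqref{eq.SM},
\[
|R-R_j|\lesssim1,\qquad|y-y_j|\lesssim\ell_j,\qquad|\ip{Y_j}y|\lesssim\sqrt n\,\ell_j.
\]
The two expressions for $B_j$ give
\begin{equation}\label{eq.Theta}
\Theta_j=\sqrt n\,W_j\vt_j-Y_jz_j^\top=\sqrt n\,W\vt_j-Y_j(\vt_j^\top Z)^\top,
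\end{equation}
and $|\vt_j^\top Z|\lesssim|z_j|+|\vt_j|$.

\emph{The terms $K_2$, $D_1$ and $D_3$.} The first form in \eqref{eq.Theta} shows that
\[
\ell_j|\Theta_j|+|\Theta_jy_j|+|\ip{\Theta_j}{R_j}|\lesssim\sqrt n\,a_j.
\]
Hence $|\Theta_jy|+|\ip{\Theta_j}R|\lesssim\sqrt n\,a_j$, and \eqref{eq.bessel} gives $|K_2|+|D_1|\lesssim a$. With the spectral decomposition $\Psi=\sum_k\lambda_kv_kv_k^\top$, \eqref{eq.bessel} also gives
\[
|D_3|\le\frac1n\sum_k|\lambda_k|\,\Big|\sum_j\Theta_jv_k\ip{Y_j}{v_k}\Big|\lesssim\frac{|\Psi|}{\sqrt n}\Big(\sum|\Theta_j|^2\Big)^{1/2}\lesssim a.
\]

\emph{The terms $K_0$ and $D_0$.} The second form in \eqref{eq.Theta} and \eqref{eq.bessel} yield $|K_0|\lesssim\Xi+a$. Clearly $|D_0|\le\Xi$.

\emph{The terms $K_1$ and $D_2$.} As for $K_0$,
\[
|K_1|\lesssim\Big|n^{-1/2}\sum\ip{Y_j}y\vt_j\Big|+a.
\]
Using $RY_j=\omega_jR_jY_j$ and $\omega_jq_j/n=1-\omega_j$, we find
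\[
n^{-1/2}\sum\ip{Y_j}y\vt_j=\sum\big(\omega_j\eta_j+(1-\omega_j)\vt_j\big),\qquad
D_2=\sum\big(\omega_j\zeta_j-(1-\omega_j)z_j\big).
\]
If every $\omega_j$ is replaced by the constant $(1+\E q_1/n)^{-1}$, both sums are bounded by $\Xi$. Each of $\eta_j,\vt_j,\zeta_j,z_j$ has norm $\lesssim a_j$, so the replacement costs at most a constant times
\[
\frac1n\sum|q_j-\E q_j|\,a_j\le a\Omega,\qquad\text{where }\Omega^2=\frac1{n^2}\sum(q_j-\E q_j)^2.
\]
By Lemma~\ref{l.y}(c), $\E\Omega^2\lesssim d/n$.

Altogether $N_s\lesssim\Xi+a+a\Omega$ on $\cE_*$. Lemma~\ref{l.sums} now gives
\[
\E\psi(N_s/n)\lesssim\frac{\E\Xi^2+\E a^2}{n^2}+\frac{(\E a^2\,\E\Omega^2)^{1/2}}n+e^{-cn}\lesssim\frac dn.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

We need one analytic tool, for which no novelty is claimed. Its mechanism is the obstacle decomposition by which Ouyang, Spector and Stockdale \cite{OSS} proved a dimension-free weak type bound for the Riesz transform. For Gaussian versions see Guti\'errez and Manfredi \cite{GM} and the second order estimate of Chen, Chewi, Lu and Zhang discussed there. The form required here is proved in Appendix~\ref{a.hel}.

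\begin{proposition}\label{p.hel}
Let $T$ be a bounded random vector in $\R^d$. Let $e_1\in\R^d$ and $e_2\in\R^{d\times d}$ be integrable random elements such that
\begin{equation}\label{eq.approx}
\E\big[\dv g(T)-\ip T{g(T)}\big]=\E\ip{e_1}{g(T)}+\E\ip{e_2}{\nabla g(T)}
\end{equation}
for all smooth $g$. Then $\Hel(\cL(T),\gamma)^2\le C\,\E\big[\psi(|e_1|)+\psi(|e_2|)\big]$ with an absolute constant $C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For small $\delta$ we have $\E\chi\ge1/2$. Let $\tilde\P$ have density $\chi/\E\chi$ with respect to $\P$. By \eqref{eq.chi},
\begin{equation}\label{eq.tilde}
\Hel(\P,\tilde\P)^2\le\|\P-\tilde\P\|_\TV\le2(1-\E\chi)\lesssim d/n.
\end{equation}
By Proposition~\ref{p.id}, identity \eqref{eq.approx} holds under $\tilde\P$ with
\[
e_1=-\frac{\chi T+D}{n\chi},\qquad e_2=\frac{\chi TT^\top-K}{n\chi}.
\]
By \eqref{eq.w}, $|e_1|+|e_2|\lesssim\Lambda/\sqrt\chi$, where
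\[
\Lambda=\1_\cG\frac{1+|T|^2}n+\int_0^\infty\frac{N_s}n\,w(s)\dd s.
\]
We have $\chi\,\psi(\Lambda/\sqrt\chi)\le\psi(\Lambda)$ and $\E\1_\cG|T|^2\le2\E|Z|^2=2d$. Jensen's inequality for the probability density proportional to $w$, together with Proposition~\ref{p.rem}, therefore gives
\begin{equation}\label{eq.final}
\tilde\E\big[\psi(|e_1|)+\psi(|e_2|)\big]\lesssim\E\psi(\Lambda)\lesssim L_\Sigma^2\,d/n.
\end{equation}
The theorem follows from Proposition~\ref{p.hel}, \eqref{eq.tilde} and the triangle inequality.
\end{proof}

\section{Log-concave observations, independent coordinates and Hotelling's statistic}\label{s.lc}

Theorem~\ref{t.lc} follows from Theorem~\ref{t.main} and the next proposition, which combines known results.

\begin{proposition}\label{p.lc}
If $Y$ is log-concave with mean zero and covariance matrix $I$, then (C1) and (C2) hold with $\kappa=8$.
\end{proposition}

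\begin{proof}
Condition (C1) is \cite[Theorem 1.2]{Let}.

For (C2), suppose first that $Y$ is regular: its density is $e^{-U}$ on a bounded open convex set and zero elsewhere, with $U$ smooth and convex near the closure of that set. Then there is a smooth convex $\varphi$ such that $Y$ has the law of $\nabla\varphi(\xi)$, where $\xi$ has density $e^{-\varphi}$, and $\nabla\varphi$ is a diffeomorphism onto that set (\cite{CK}; see \cite[Lemmas 2.1 and 2.2]{Let}). By \cite{Fat}, $\tau=\nabla^2\varphi\circ(\nabla\varphi)^{-1}$ is a Stein kernel. We use two facts about $\tau=\tau(Y)$.
\begin{itemize}
\item By \cite[Theorem 2.5]{Let}, $\E\tr(A\tau A\tau)\le2|A|^2$ for symmetric $A$.
\item The map $\nabla\varphi$ is a smooth Brenier map between log-concave laws. By \cite[Theorem 5.1]{KK}, $\Var F(\tau)\le4\E|\nabla F|^2(\tau)$ for integrable, locally Lipschitz $F$ on the positive definite matrices. Here the gradient refers to the Riemannian metric in which a tangent vector $B$ at $\tau$ has length $|\tau^{-1/2}B\tau^{-1/2}|$.
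\end{itemize}
For $F(\tau)=\ip A\tau$ with $A$ symmetric, $|\nabla F|^2(\tau)=\tr(A\tau A\tau)$. Thus $\Var\ip A\tau\le8|A|^2$, and this extends to all $A$ because $\tau$ is symmetric. Since $\E\tau=I$, the first fact with $A=I$ gives $\E|\tau-I|^2\le d$.

A general $Y$ is the weak limit of regular isotropic log-concave vectors $Y^{(m)}$: add a small normal vector, condition on a large ball, and standardize. The pairs $(Y^{(m)},\tau_m(Y^{(m)}))$ are bounded in $L^2$, so a subsequence converges in law to some $(Y,\tau')$. By uniform integrability, $\E[\tau'\mid Y]$ satisfies \eqref{eq.kernel}. It inherits both bounds by Fatou's lemma and Jensen's inequality.
\end{proof}

\begin{remark}[Independent coordinates]\label{r.product}
Suppose the coordinates of $Y$ are independent, with fourth moments at most $m_4$ and with one-dimensional Stein kernels $\tau_k$ whose second moments are at most $m_4$. Then $\tau=\operatorname{diag}(\tau_k)$ is a Stein kernel, and (C1) and (C2) hold with $\kappa=2m_4$. Both conditions are invariant under orthogonal maps, so $X_1$ may be any invertible linear image of such a vector. A centered density $p$ that is positive on an interval and zero elsewhere has the kernel $p(x)^{-1}\int_x^\infty tp(t)\dd t$. For the standardized Student law this equals $(x^2+\nu-2)/(\nu-1)$, which is square integrable exactly when the fourth moment is finite.
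\end{remark}

\begin{proof}[Proof of Corollary~\ref{c.hot}]
By affine invariance we may take $\Sigma=I$. If $0<|T|^2<n$, then $\hat\Sigma$ is invertible and $\mathcal T^2=(n-1)|T|^2/(n-|T|^2)$. For normal data this event has probability one and the $F$ law is exact. Now apply Theorem~\ref{t.main} to the given data and to normal data.
\end{proof}

\section{Optimality of the rate and of the range of dimensions}\label{s.lower}

\begin{proof}[Proof of Theorem~\ref{t.lower}(ii)]
The $n\times n$ matrix $\Pi_{ij}=\ip{V_n^{-1}X_i}{V_n^{-1}X_j}$ is an orthogonal projection of rank $d$, and $|T|^2-d=\sum_{i\ne j}\Pi_{ij}$. Multiplying the $X_j$ by independent random signs does not change their joint law. Averaging over the signs gives
\[
\E(|T|^2-d)^2=2\E\sum_{i\ne j}\Pi_{ij}^2=2\Big(d-\E\sum\Pi_{jj}^2\Big)\le2d\Big(1-\frac dn\Big).
\]
Suppose that $d/n\to p>0$ along a subsequence. Convergence in total variation makes $(|T|^2-d)/\sqrt{2d}$ asymptotically standard normal. Fatou's lemma then gives $1\le1-p$, a contradiction.
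\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}(i)]
Fix a small absolute $\delta>0$. For normal data, the distance is positive for each pair $(n,d)$ because $T$ is bounded. By the proof of (ii), it is therefore bounded away from zero on $\delta n\le d\le n$.

For $d\le\delta n$, let $Y=X_1$ have independent centered standard exponential coordinates, whose third moment is $2$. Put $\varepsilon=\sqrt{d/n}$, $\theta=d^{-1/2}(1,\dots,1)^\top$ and $t=(1+s^2)^{-1}$. Then $\|R_J\|\le2t$ and $T\1_\cE=\frac2\pi\int_0^\infty y\dd s$.

We first show that $T$ is biased in the direction $\theta$. Let $\Delta=q_1-\tr R_1$ and $\omega_*=(1+\tr R_1/n)^{-1}$. Then $\omega_1=\omega_*-\omega_*^2\Delta/n+O(\Delta^2/n^2)$. Also $\E_1\Delta^4\lesssim|R_1|^4\lesssim d^2$, by the usual moment bound for quadratic forms in independent variables. Thus \eqref{eq.bad} and \eqref{eq.SM} give
\begin{align*}
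\E\ip y\theta&=\sqrt n\,\E\big[\omega_1\ip{R_1\theta}{Y_1}\big]+O(te^{-cn})\\
&=-\frac2{\sqrt n}\,\E\Big[\omega_*^2\sum_{k=1}^d(R_1\theta)_k(R_1)_{kk}\Big]+O\big(td\,n^{-3/2}\big).
\end{align*}
The sum over $k$ is at most $4t^2\sqrt d$ in absolute value. If $\|W_1-I\|\le1/10$, then $\|R_1-tI\|\le t/9$ and the sum is at least $t^2\sqrt d/2$. For small $\delta$, this event has probability at least $0.99$, and $1/2\le\omega_*^2\le1$. Integrating over $s$, we obtain
\[
\E\ip{T\1_\cE}\theta\le-c\varepsilon.
\]

Next we exclude that this bias comes from the tails. The marginals of $Y$ have bounded eighth moments, so \eqref{eq.SM} and Lemma~\ref{l.spec} give $\|\ip{y-y_k}\theta\|_{L^4}\lesssim t/\sqrt n$. The martingale differences of $\ip y\theta$ obey the same bound. By Burkholder's inequality and the formula for the mean, $\|\ip y\theta\|_{L^4}\lesssim t$. Hence $\E\ip{T\1_\cE}\theta^4\lesssim1$.

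Let $\mu=\cL(T\1_\cE)$. Then $\|\mu-\cL(T)\|_\TV\lesssim e^{-cn}$, and $\Hel(\mu,\gamma)\lesssim\varepsilon$ by Theorem~\ref{t.main}. Splitting at $|\ip x\theta|=\lambda$ and using the Cauchy--Schwarz inequality,
\[
c\varepsilon\le\Big|\int\ip x\theta\dd(\mu-\gamma)\Big|\le\lambda\|\mu-\gamma\|_\TV+\frac{\Hel(\mu,\gamma)}\lambda\Big(2\int\ip x\theta^4\dd(\mu+\gamma)\Big)^{1/2}.
\]
For a large absolute $\lambda$, the last term is at most $c\varepsilon/2$. Since $n\ge1/\delta$ is large, the claim follows.
\end{proof}

\appendix
\section{Proofs of the auxiliary results}

\subsection{Proofs of Lemmas \ref{l.spec}, \ref{l.y} and \ref{l.sums}}\label{a.lem}

\begin{proof}[Proof of Lemma~\ref{l.spec}]
Let $\hat W=N^{-1}\sum_{i\le N}\xi_i\xi_i^\top$, where the $\xi_i$ are i.i.d., centered and isotropic in $\R^m$ with $\E\ip{\xi_1}v^4\le h|v|^4$. By \cite[Theorem 1.1]{Oli}, with probability at least $1-\alpha$,
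\[
\lambda_{\min}(\hat W)\ge1-C(h)\sqrt{(m+\log(2/\alpha))/N}.
\]
With $m=d$ and $\alpha=e^{-cn}$, this gives the first claim.

By the main theorem of \cite{Tik} with $p=4$, for $N\ge2m$ and with probability at least $1-1/m$,
\[
\|\hat W-I\|\le C(h)\Big(N^{-1}\max_i|\xi_i|^2+\sqrt{m/N}\,\log^4(N/m)\Big).
\]
Append independent random signs to each $Y_j$ to reach the dimension $m=\lfloor\delta_1n\rfloor\ge d$, where $\delta_1=\delta_1(\kappa)$ is small and $\delta\le\delta_1$. By \eqref{eq.mom}, $\P(\max_j|Y_j|^2>2m)\lesssim nd/m^2\lesssim d/n$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.y}]
We use the Efron--Stein inequality in the form $\Var F\le\sum_k\E(F-F_k)^2$, where $F_k$ does not depend on $Y_k$. The notation is that of \eqref{eq.SM}. All computations are made on $\cE'$, which does not depend on $Y_k$. The contribution of its complement is exponentially small by \eqref{eq.crude} and \eqref{eq.bad}.

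(a) By \eqref{eq.mom} and \eqref{eq.beta}, $\E_k[\beta^2\ip{Y_k}{R'v}^2]\lesssim|v|^2$. This proves the first bound, and hence $\Var\ip{y_J}v\lesssim|v|^2$. For the mean, note that $\omega$ differs from $(1+\tr R'/n)^{-1}$ by at most $|q-\tr R'|/n$. Since $\E Y_k=0$, (C1) gives
\[
|\E_k\ip{R_JY_k}v|\le n^{-1}\E_k\big|(q-\tr R')\ip{Y_k}{R'v}\big|\lesssim\sqrt d\,|v|/n.
\]
As $y_J=n^{-1/2}\sum_{k\notin J}R_JY_k$, we get $|\E\ip{y_J}v|\lesssim|v|$.

(b) The bound on $\Gamma$ follows from (a) and $\E\ip{Z_J}v^2\le|v|^2$. With $J=\{j\}$,
\[
\ip{Z_j}{Ay_j}-\ip{Z'}{Ay'}=\frac{\ip{Y_k}{Ay'}}{\sqrt n}+\frac{\beta\ip{Z'}{AR'Y_k}}{\sqrt n}+\frac{\beta\ip{Y_k}{AR'Y_k}}n.
\]
The first two terms have second moments $\lesssim n^{-1}\E(|Ay'|^2+|A^\top Z'|^2)\lesssim|A|^2/n$. For the third, both bounds in \eqref{eq.beta} and (C1) give
\[
\E_k\big[\beta^2\ip{Y_k}{AR'Y_k}^2\big]\lesssim(\tr AR')^2+n\,\E_k\big(\ip{Y_k}{AR'Y_k}-\tr AR'\big)^2\lesssim n|A|^2.
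\]
Therefore $\Var\ip{Z_j}{Ay_j}\lesssim|A|^2$, and the mean equals $\ip A\Gamma$.

(c) By (C1), $\E(q_j-\tr R_j)^2\lesssim d$. Further, $|\tr R_j-\tr R'|\le4|Y_k|^2/n$, so $\Var\tr R_j\lesssim d^2/n\le d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.sums}]
By \eqref{eq.mom}, $\|\E W_J^2\|\le1+n^{-1}\|\E|Y|^2YY^\top\|\lesssim1$. Consequently, for deterministic $A$,
\begin{equation}\label{eq.W2}
\E|W_JA|^2\lesssim|A|^2,\qquad\E|W_JR_J|^2\lesssim d.
\end{equation}

\emph{The bound on $a$.} The triple $(Z_j,W_j,R_j)$ is independent of $Y_j$. Condition on $Y_j$. Lemma~\ref{l.y}(a) shows that $\ell_j|\vt_j|$ and $|\vt_jy_j|$ have conditional second moments $\lesssim|\vt_j|^2$, and so does $|z_j|$. The same holds for $\ell_j|z_j|$: apply Lemma~\ref{l.y}(b) with $A=v\hat Y_j^\top$ and sum over the columns $v$ of $\vt_j$. Next, Lemma~\ref{l.y}(b) with $A=\vt_j$, (C2) and \eqref{eq.W2} give
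\[
\E\ip{z_j}{y_j}^2\lesssim\E|\vt|^2+\E\ip\vt\Gamma^2\lesssim d,\qquad\E\ip{\vt_j}{W_jR_j}^2\lesssim\E|W_jR_j|^2\lesssim d.
\]
Thus $\E a_j^2\lesssim d$.

\emph{The bound on $\Xi$.} Let $\xi_j$ stand for one of $\vt_j,z_j,\eta_j,\zeta_j$. Let $\xi_{jk}$ be the same expression with $Z_j,W_j,R_j,y_j$ replaced by $Z_{jk},W_{jk},R_{jk},y_{jk}$, so that it does not depend on $Y_k$. Put $\xi_j^\circ=\xi_j-\E_j\xi_j$ and $\xi_{jk}^\circ=\xi_{jk}-\E_j\xi_{jk}$. For $j\ne k$,
\[
\E\ip{\xi_j^\circ}{\xi_k^\circ}=\E\ip{\xi_j^\circ-\xi_{jk}^\circ}{\xi_k^\circ-\xi_{kj}^\circ},
\]
because each of the three added terms vanishes under $\E_j$ or $\E_k$. By exchangeability,
\[
\E\Big|\sum\xi_j\Big|^2\lesssim n^2\,\E|\E_1\xi_1|^2+n\,\E|\xi_1|^2+n^2\,\E|\xi_1-\xi_{12}|^2.
\]
It therefore suffices to prove
\begin{equation}\label{eq.three}
\E|\E_1\xi_1|^2\lesssim d/n,\qquad\E|\xi_1|^2\lesssim d,\qquad\E|\xi_1-\xi_{12}|^2\lesssim d/n.
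\end{equation}

For $\vt_1$ and $z_1$ this is immediate from $\E\vt=0$ and $z_1-z_{12}=n^{-1/2}\vt_1^\top Y_2$. For $\eta_1$, (C2) gives $|\E\ip{\hat Y_1}v\vt|\lesssim|v|$, as one sees by pairing with a matrix of norm one. All three bounds then follow from Lemma~\ref{l.y}(a).

It remains to treat $\zeta_1$. Let $A$ be a matrix and $v$ a unit vector. Identity \eqref{eq.kernel} with $f(x)=\ip xvAx$ reads
\[
\E\ip{\vt v}{AY}=\E\big[(\ip{AY}Y-\tr A)\ip Yv\big]-\E\big[\ip\vt A\ip Yv\big].
\]
By (C1) and (C2), this is $\lesssim|A|$ in absolute value. To pass to $\hat Y_1$, note that (C2) implies $|\E[h\,\vt v]|^2\le\kappa\,\E h^2$ for scalar random variables $h$. Applying this to the coordinates of $Y-\hat Y_1$ and using \eqref{eq.mom}, we get $|\E[\vt v(Y-\hat Y_1)^\top]|^2\lesssim d/n$. Hence $|\E\vt^\top A\hat Y_1|\lesssim|A|$, and the first bound in \eqref{eq.three} follows from \eqref{eq.W2}. So does the second, since $|\zeta_1|\lesssim|W_1\vt_1|$.

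For the third, we use $W_JR_J=I-s^2\Sigma^{-1}R_J$ on $\cE_J$. With \eqref{eq.SM} this gives, on $\cE_{12}$,
\[
W_1R_1-W_{12}R_{12}=\frac\omega n(I-W_{12}R_{12})Y_2Y_2^\top R_{12}.
\]
On this event, \eqref{eq.mom} yields
\[
\E_2|\zeta_1-\zeta_{12}|^2\lesssim n^{-3}\big|(I-R_{12}W_{12})\vt_1\big|^2|\hat Y_1|^2\lesssim n^{-2}\big(|\vt_1|^2+|W_{12}\vt_1|^2\big),
\]
whose expectation is $\lesssim d/n^2$. On $\cE_{12}^c$ we have $\zeta_{12}=0$ and $|\zeta_1|^2\le4|\vt_1|^2\tr W_1$. This contributes $\lesssim e^{-cn}$ by independence and \eqref{eq.bad}.
\end{proof}

\subsection{Proof of Proposition \ref{p.hel}}\label{a.hel}

All integrals are with respect to $\gamma$. Let $\varepsilon^2=\E[\psi(|e_1|)+\psi(|e_2|)]$ and $\cN=-\Delta+x\cdot\nabla$.

\emph{Step 1: smoothing.} For $0<\rho<1$, let $T_\rho=\rho T+\sqrt{1-\rho^2}\,\xi$ with an independent standard normal $\xi$. Let $f$ be the density of $T_\rho$ with respect to $\gamma$, and put $F_k(x)=\rho^kf(x)\,\E[e_k\mid T_\rho=x]$ for $k=1,2$. These functions are bounded because $T$ is bounded. Let $g$ be smooth with bounded derivatives. We apply \eqref{eq.approx} to $x\mapsto\rho\,\E g(\rho x+\sqrt{1-\rho^2}\,\xi)$ and integrate by parts in $\xi$. This gives
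\begin{equation}\label{eq.smooth}
\int(\dv g-\ip xg)f=\int\ip{F_1}g+\int\ip{F_2}{\nabla g}.
\end{equation}
By Jensen's inequality, $\sum_k\int\psi(|F_k|/f)f\le\varepsilon^2$. The Hellinger distance is lower semicontinuous under weak convergence. It is thus enough to bound $\Hel^2=\int(\sqrt f-1)^2$ by $C\varepsilon^2$ and let $\rho\to1$.

\emph{Step 2: the obstacle decomposition.} Let $u_k$ minimize the coercive convex functional
\[
\int\Big(\tfrac12|\nabla u|^2+\tfrac k2|u|^2+|u|-\ip{F_k}u\Big)
\]
over the $u\in W^{1,2}(\gamma)$ with values in the same space as $F_k$. The optimality condition is the weak equation
\begin{equation}\label{eq.obst}
F_k=(\cN+k)u_k+\nu_k,\qquad|\nu_k|\le1,\qquad\nu_k=u_k/|u_k|\text{ on }O_k=\{u_k\ne0\}.
\end{equation}
By elliptic regularity, $u_k\in W^{2,2}_{\mathrm{loc}}$. Its first and second derivatives therefore vanish almost everywhere outside $O_k$, and there $\nu_k=F_k$.

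Test \eqref{eq.obst} with $u_k/(|u_k|^2+\alpha)^{1/2}$. The term coming from $\cN+k$ is nonnegative, because $u\mapsto u/(|u|^2+\alpha)^{1/2}$ is the gradient of a convex function. Letting $\alpha\to0$, we get $\gamma(O_k)\le\int_{O_k}|F_k|$, and so $\gamma(O_k)\le2\int_{\{|F_k|>1/2\}}|F_k|$. Hence
\begin{equation}\label{eq.m}
m:=\sum_k\int|\nu_k|^2\le\sum_k\Big(\gamma(O_k)+\int_{\{|F_k|\le1\}}|F_k|^2\Big)\le8\sum_k\int\psi(|F_k|).
\end{equation}
The set $O=O_1\cup O_2$ satisfies $\gamma(O)\le m$.

\emph{Step 3: the density outside $O$.} For $h\in C_c^\infty$, let $\phi=\int_0^\infty e^{-t\cN}(h-\int h)\dd t$. Then $\cN\phi=h-\int h$, the derivatives of $\phi$ are bounded, and $(\cN+k)\nabla^k\phi=\nabla^kh$. Inserting $g=\nabla\phi$ and \eqref{eq.obst} into \eqref{eq.smooth} gives
\[
-\int h(f-1)=\sum_k\int\ip{u_k}{\nabla^kh}+\sum_k\int\ip{\nu_k}{\nabla^k\phi}.
\]
By Hermite expansion, $h\mapsto\nabla^k\phi$ extends to a contraction on $L^2(\gamma)$ that annihilates constants. So the last sum equals $-\int hr$ for some $r$ with $\int r=0$ and $\int r^2\le2m$. After integration by parts, $f-1-r$ is a combination of the $u_k$ and their first two derivatives, with polynomial coefficients. Consequently $f=1+r$ almost everywhere outside $O$. Since $\int(f-1-r)=0$, we also have $\int_Of=\gamma(O)+\int_Or\le3m$. Therefore
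\begin{equation}\label{eq.H}
\Hel^2\le\int r^2+\int_O(f+1)\le6m.
\end{equation}

\emph{Step 4: conclusion.} Let $t\ge0$ and $\alpha>0$. If $f\le2$, then $\psi(ft)\le2f\psi(t)$. If $f>2$, then $f\le12(\sqrt f-1)^2$ and
\[
\psi(ft)\le ft\le\alpha f+(1+1/\alpha)f\psi(t).
\]
With $t=|F_k|/f$, \eqref{eq.m} and \eqref{eq.H} give
\[
\Hel^2\le48\big((2+1/\alpha)\varepsilon^2+24\alpha\Hel^2\big).
\]
A small absolute $\alpha$ completes the proof.\qed

\end{document}
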